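\documentclass{amsart}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{defn}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ps}{\psi_\star}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\sech}{sech}

\title[Floquet edge states]{Floquet edge states and the arrest of radiative decay for forced Dirac equations with a domain wall}
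\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study the one-dimensional Dirac equation with a domain wall, forced by the spatially uniform vector potential $\beta\cos(\omega t)$. Its topologically protected zero mode has been expected to radiate away, exponentially for $t\lesssim\beta^{-2}$ and algebraically afterwards. We show that both expectations fail. For a dense class of analytic walls, the forced equation has infinitely many exact, square integrable, time-periodic solutions at every forcing amplitude, although its quasi-energy spectrum has no gap. For small $\beta$ a fixed fraction of the zero mode stays trapped forever. This applies to the wall $\tanh x$ at every frequency that couples the zero mode to the continuum. For an arbitrary wall we find the true decay law on the time scale $\beta^{-2}$, which levels off at an explicit positive value. For the step wall we prove that the zero mode cannot decay faster than $(\log t)^{-1/2}$. Finally, under triangle-wave forcing, every domain wall carries infinitely many Floquet edge states.
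\end{abstract}
\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{sec:intro}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

This article concerns the fate of a topologically protected state when the whole medium that supports it is forced periodically in time. We first state the model and the results. Their background is described in Section \ref{sec:motivation}.

The unknown $\alpha(t,x)\in\C^2$, $x\in\R$, evolves according to
\begin{equation}\label{eq:dirac}
 i\partial_t\alpha=\big(D_0+a(t)\sigma_3\big)\alpha,\qquad D_0\equiv i\sigma_3\partial_x+\kappa(x)\sigma_1 .
\end{equation}
The vector potential $a(t)$ is real and has period $T=2\pi/\omega$. Our main interest is in
\begin{equation}\label{eq:cos}
 a(t)=\beta\cos(\omega t),\qquad \beta>0 .
\end{equation}
The coefficient $\kappa$ is a {\it domain wall}, by which we mean a real measurable function with $|\kappa(x)-\sgn x|\le Ce^{-\gamma|x|}$ for some $C,\gamma>0$. The standard examples are $\tanh x$ and $\sgn x$. For the latter, $\sigma_3D_0\sigma_3$ is the dislocation operator of Kraisler, Sagiv and Weinstein \cite{KSW1} with phase shift $\tau=\pi$. The essential spectrum of $D_0$ is $\R\setminus(-1,1)$, and its kernel is spanned by the {\it zero mode}
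\[
 \ps(x)=\frac{\phi(x)}{\sqrt2}\begin{pmatrix}1\\ i\end{pmatrix},\qquad \phi(x)=c\exp\Big(-\int_0^x\kappa\Big),\qquad \|\phi\|_{L^2}=1 .
\]
Let $U(t,t')$ be the propagator of \eqref{eq:dirac} on $L^2(\R;\C^2)$. The monodromy operator and the survival amplitude of the zero mode are
\[
 M\equiv U(T,0),\qquad A_\beta(t)\equiv\la\ps,U(t,0)\ps\ra .
\]
An $L^2$ eigenfunction of $M$ is called a {\it Floquet edge state}.

If $\omega>1$, the forcing \eqref{eq:cos} couples $\ps$ to the continuous spectrum at the energies $\pm\omega$. An asymptotic expansion of Hameedi, Sagiv and Weinstein \cite{HSW} predicts that $|A_\beta(t)|$ then decays exponentially for $t\lesssim\beta^{-2}$, at the rate given by the Fermi golden rule. Those authors ask whether Floquet edge states exist at all in generic PDE models, and suggest that only metastable modes do. In \cite[Sections 1.1.2 and 1.2]{KSW1} the justification of the expansion is posed as an open problem, and algebraic decay is conjectured for $t\gg\beta^{-2}$.

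{\it Our aim is to decide whether the zero mode really radiates away. We find that the exponential law and the conjectured algebraic law both fail, and that \eqref{eq:dirac} can have infinitely many Floquet edge states.}

\begin{defn}\label{def:analytic}
A domain wall $\kappa$ is {\em analytic with parameters} $\rho>0$, $x_0\ge0$ if it extends holomorphically to $|\im x|<\rho$ and, for some $\gamma>0$, is given by convergent series
\[
 \kappa(x)=\pm1+\sum_{l\ge1}\kappa_l^\pm e^{\mp l\gamma x}\qquad\text{for }\pm x>x_0 .
\]
\end{defn}

The following is our main result. Let $\Pi$ be the orthogonal projection onto $\ker(M-1)$.

\begin{theorem}\label{thm:main}
Let $a$ be given by \eqref{eq:cos}, and let $\kappa$ be an analytic wall with
\begin{equation}\label{eq:cond}
 e^{\rho\omega}>2(1+\omega x_0).
\end{equation}
\begin{enumerate}
\item For every $\beta>0$ we have $\dim\ker(M-1)=\infty$.
\item If also $\omega>1$, there are $\beta_0,c>0$ such that $\|\Pi\ps\|\ge c$ for all $0<\beta\le\beta_0$. For each such $\beta$ there is $X<\infty$ with
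\[
 \int_{|x|\le X}|U(t,0)\ps|^2\,dx\ge c^2/4\qquad\text{for all }t\in\R .
\]
\end{enumerate}
\end{theorem}

\begin{remark}[The class of walls]
For $\kappa=\tanh x$ we have $\rho=\pi/2$ and $x_0=0$. Condition \eqref{eq:cond} then reads $\omega>\frac2\pi\log2\approx0.44$, so it covers the whole resonant range $\omega>1$. If $p$ is a real polynomial with $p(\pm1)=\pm1$, then $p(\tanh(x/\ell))$ is analytic with $\rho=\pi\ell/2$ and $x_0=0$. Hence, for each $\omega>0$, the walls satisfying \eqref{eq:cond} are uniformly dense among continuous domain walls.
\end{remark}

\begin{remark}[The eigenvalue is embedded]
For $\kappa\equiv1$ the monodromy operator is a Fourier multiplier with values in $SU(2)$, whose trace is $2\cos(\xi T)+o(1)$ as $\xi\to\infty$. Translating its approximate eigenfunctions to $x=+\infty$ shows that the spectrum of $M$ is the whole unit circle. Thus no spectral gap protects the states of Theorem \ref{thm:main}.
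\end{remark}

The next theorem gives the law that replaces exponential decay on the time scale $\beta^{-2}$. It needs no regularity of the wall. For $\omega>1$ set
\begin{equation}\label{eq:gG}
 k=\sqrt{\omega^2-1},\qquad g=\frac{k}{2\omega^3},\qquad
 \Gamma=\frac12\im\big\la\sigma_3\ps,(D_0-\omega-i0)^{-1}\sigma_3\ps\big\ra\ge0 .
\end{equation}
The golden rule prediction is $|A_\beta(s/\beta^2)|\to e^{-\Gamma s}$.

\begin{theorem}\label{thm:law}
Let $\kappa$ be any domain wall, and let $a$ be given by \eqref{eq:cos} with $\omega>1$. Then, locally uniformly in $s\in\R$,
\begin{equation}\label{eq:law}
 \lim_{\beta\to0}A_\beta(s/\beta^2)=\frac{2g}{2g+\Gamma}+\frac{2\Gamma}{\pi}\int_g^\infty\frac{\sqrt{E^2-g^2}\,\cos(Es)}{E\,(E^2+\Gamma^2+2g\Gamma)}\,dE .
\end{equation}
\end{theorem}

The right side of \eqref{eq:law} is $1-\Gamma s+o(s)$ as $s\downarrow0$, but it tends to $2g/(2g+\Gamma)>0$ as $s\to\infty$. So the golden rule gives the correct initial slope and the wrong law. By Remark \ref{rem:Gamma},
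\begin{equation}\label{eq:examples}
 \Gamma=\frac{4k}{\omega^5}\quad\text{for }\kappa=\sgn x,\qquad\qquad \Gamma=\frac{\pi^2\omega}{8k}\sech^2\frac{\pi k}{2}\quad\text{for }\kappa=\tanh x .
\end{equation}
For the step wall the plateau is therefore $\omega^2/(\omega^2+4)$. This wall is not covered by Theorem \ref{thm:main}, but the conjecture of algebraic decay fails for it as well.

\begin{theorem}\label{thm:step}
Let $\kappa=\sgn x$, and let $a$ be given by \eqref{eq:cos} with $\omega>1$. There are $\beta_0,\eps_0,c>0$ such that for $0<\beta\le\beta_0$ and $0<\eps\le\eps_0$,
\begin{equation}\label{eq:abel}
 \tanh(\eps/2)\sum_{n\in\Z}e^{-\eps|n|}A_\beta(nT)\ \ge\ c\Big(1+\frac{\log\eps}{\log\beta}\Big)^{-1/2}.
\end{equation}
In particular, $\limsup_{t\to\infty}(\log t)^{1/2}|A_\beta(t)|>0$.
\end{theorem}

The left side of \eqref{eq:abel} is a weighted average of $A_\beta$ over about $1/\eps$ periods. Our last result shows that, for a less smooth forcing, infinitely many Floquet edge states survive every deformation of the wall.

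\begin{theorem}\label{thm:corner}
Let $a$ be continuous and even, with $a(t+T/2)=-a(t)$. Assume that its restriction to $[0,T/2]$ is $C^\infty$ and that $a(0)a'(0+)<0$. Then $\dim\ker(M-1)=\infty$ for every domain wall $\kappa$.
\end{theorem}

This covers triangle waves of any amplitude and frequency. It also covers \eqref{eq:cos} plus an arbitrarily small triangle wave in phase with it.

\begin{remark}[The mechanism]
The radiation emitted by $\ps$ has momenta $\pm k$ and energies $\pm\omega$. Since the forcing acts on the whole line, it keeps acting on this radiation. A second order process converts energy $\omega$ into $-\omega$ at fixed momentum, and so reverses the group velocity. The rate of this process is $g\beta^2$, of the same order as the emission rate $\Gamma\beta^2$. The radiation therefore returns to the wall on the very time scale on which it is emitted. The same happens at the energies $\pm n\omega$, where waves are turned back after a distance of order $n^{-1/2}(n!)^2(2\omega/\beta)^{2n}$. Thus quasi-energy zero lies in a small gap of each sideband, and these gaps shrink to a point. A bound state exists when the wall feeds the high sidebands weakly enough.
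\end{remark}

\subsection{Motivation and earlier work}\label{sec:motivation}

\subsubsection{Radiation damping in Floquet media}
Equation \eqref{eq:dirac} is the envelope equation, near a Dirac point, for an array of undulating waveguides with a dislocation \cite{HSW}. The undulation produces a vector potential, which enters through the same matrix as $i\partial_x$. We have scaled the Dirac velocity and the asymptotic mass to one.

For spatially localized forcing, golden rule decay followed by an algebraic tail is a theorem of Soffer and Weinstein \cite{SW98}. For the Schr\"odinger equation with a uniform periodic field, resonances were constructed by Yajima \cite{Y82}, and complete ionization of a point interaction was proved in \cite{CLS}. In that setting a change of frame removes the field far from the potential, so nothing turns the radiation back.

For Dirac equations, dispersive estimates are known with a wall and no forcing \cite{KSW1,EKS}. With forcing and no wall, decay rates as slow as $t^{-1/5}$ and $t^{-1/10}$ occur \cite{KSW2,BSS}. We know of no earlier rigorous description of \eqref{eq:dirac} on the time scale $\beta^{-2}$ or beyond. Incomplete decay near a band edge is familiar in quantum optics \cite{JQ}, and non-exponential laws near thresholds are proved in \cite{DJN}. In Theorem \ref{thm:law} the energies $\pm\omega$ are away from the thresholds of $D_0$, and the relevant band edges are created by the forcing.

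\subsubsection{Floquet edge states}
In lattice models with a quasi-energy gap, chiral symmetry protects finitely many edge states \cite{ATD}; see also \cite{DAF}. The hierarchy of small gaps between Floquet replicas, each carrying edge states, was described for truncated models in \cite{PFU}. Bal and Massatt \cite{BM} analyzed such truncations rigorously for two-dimensional Dirac operators, on long finite times. Sagiv and Weinstein \cite{SaW} introduced effective gaps as a substitute for true ones in continuum models. Theorems \ref{thm:main} and \ref{thm:corner} keep all replicas and hold for all times. To our knowledge they give the first exact edge states for a Dirac domain wall in a uniform periodic field.

\subsection{Open questions and future directions}
\begin{enumerate}
\item For the step wall with the forcing \eqref{eq:cos}, we do not know whether $A_\beta(t)\to0$. We expect that $1$ is not an eigenvalue of $M$ in this case. We do not claim that \eqref{eq:cond} is sharp.
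\item Local decay on the continuous spectral subspace of $M$ is not treated here. Any such estimate must account for infinitely many thresholds accumulating at quasi-energy zero.
\item Our proofs use the chiral symmetry $\alpha(t)\mapsto\sigma_2\alpha(-t)$ of \eqref{eq:dirac}. For the Schr\"odinger equation from which \eqref{eq:dirac} is derived, this symmetry is only approximate. It would be interesting to find the lifetimes of the states constructed here in that setting.
\end{enumerate}

\subsection{Notation and conventions}
\begin{enumerate}
\item $\sigma_1=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, $\sigma_2=\left(\begin{smallmatrix}0&-i\\i&0\end{smallmatrix}\right)$, $\sigma_3=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$. Note that $\sigma_2D_0=-D_0\sigma_2$ and $\sigma_2\ps=\ps$.
\item Inner products are linear in the second argument, and $\la n\ra=\sqrt{1+n^2}$. We write $u\asymp v$ if $C^{-1}v\le u\le Cv$.
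\item $\T=\R/T\Z$ carries the measure $dt/T$. We put $\cH=L^2(\T)$ and $\cK=L^2(\T\times\R;\C^2)$.
\item We identify $\cH$ with $\ell^2(\Z)$ by $f=\sum_jf[j]\delta_j$, where $\delta_j=e^{ij\omega t}$. The vector $\bar f$ has coefficients $\overline{f[j]}$. The {\it bilinear} pairing is $(f,f')=\sum_jf[j]f'[j]$.
\item For the forcing \eqref{eq:cos}, $b=\beta/(2\omega)$ and $b_n=b^{|n|}/|n|!$.
\end{enumerate}

\subsection{Structure of the article}
Section \ref{sec:strategy} rewrites the eigenvalue problem as an evolution in $x$ and outlines the argument. The generator of this evolution is studied in Section \ref{sec:bulk}. Jost solutions and scattering across the wall occupy Sections \ref{sec:jost} and \ref{sec:scatter}. Theorems \ref{thm:main} and \ref{thm:corner} are proved in Section \ref{sec:mainproof}, and Theorems \ref{thm:law} and \ref{thm:step} in Section \ref{sec:laws}. The sizes of the sideband gaps are computed in the appendices.

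%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Strategy and overview of the proof of Theorem \ref{thm:main}}\label{sec:strategy}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Throughout, $a$ is even, Lipschitz and of mean zero. We use the following standard facts \cite{H74,Y77}. The Floquet Hamiltonian $K=-i\partial_t+D_0+a(t)\sigma_3$ is self-adjoint on its maximal domain in $\cK$, and
\begin{equation}\label{eq:howland}
 (e^{-isK}\Phi)(t)=U(t,t-s)\Phi(t-s).
\end{equation}
Every $\Phi\in\Dom K$ is continuous in $t$ with values in $L^2(\R;\C^2)$, and Duhamel's formula gives
\begin{equation}\label{eq:duhamel}
 \|\Phi(t)-U(t,0)\Phi(0)\|\le T\|K\Phi\|_{\cK},\qquad 0\le t\le T .
\end{equation}
In particular $\Phi\mapsto\Phi(0)$ maps $\ker K$ isometrically into $\ker(M-1)$. For the forcing \eqref{eq:cos} we also have
\begin{equation}\label{eq:short}
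 \|U(t,t')\ps-\ps\|\le\beta|t-t'| .
\end{equation}

We look for elements of $\ker K$ that are invariant under the chiral symmetry, namely
\[
 \Phi_f(t,x)=\frac1{\sqrt2}\begin{pmatrix}f(t,x)\\ if(-t,x)\end{pmatrix}.
\]
On $\cH$ define the self-adjoint operators $S=-i\partial_t+a(t)$ and $(Rf)(t)=f(-t)$. A direct computation gives $\sqrt2\,K\Phi_f=(iv,Rv)^\top$ with $v=\partial_xf-iSf+\kappa Rf$. We are led to
\begin{equation}\label{eq:side}
 f'(x)=\big(iS-\kappa(x)R\big)f(x),\qquad f(x)\in\cH .
\end{equation}
Treating $x$ as the evolution variable is the idea of spatial dynamics \cite{Kir}. Since $R$ is bounded, \eqref{eq:side} is well posed in both directions, with a propagator given by the Dyson series around $e^{iSx}$. By a solution we mean a mild solution. We have shown the following.

\begin{lemma}\label{lem:reduce}
The map $f\mapsto\Phi_f(0,\cdot)$ is a linear isometry from the solutions of \eqref{eq:side} in $L^2(\R;\cH)$ into $\ker(M-1)$.
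\end{lemma}

Since $a$ is real and even, $S$ and $R$ have real symmetric matrices in the basis $\delta_j$. This has two consequences.
\begin{itemize}
\item[(D)] If $f$ solves \eqref{eq:side} and $G$ solves the dual equation $G'=-(iS-\kappa R)G$, then $(G(x),f(x))$ is constant. This pairing plays the role of the Wronskian.
\item[(R)] If $f$ solves \eqref{eq:side} for the reflected wall $-\kappa(-x)$, then $\overline{f(-x)}$ solves it for $\kappa$. So every statement about $x\to+\infty$ has a counterpart at $x\to-\infty$.
\end{itemize}

The proof of Theorem \ref{thm:main} now runs as follows.
\begin{itemize}
\item At $x=+\infty$ equation \eqref{eq:side} becomes $f'=iLf$, where $L=S+iR$. The large eigenvalues $k_n\approx n\omega$ of $L$ all lie in the upper half-plane, with $\im k_n\asymp\la n\ra^{1/2}b_n^2$ (Proposition \ref{prop:gap}).
\item Each $k_n$ gives a Jost solution $F_n$ that decays at $+\infty$. Its $L^2$ norm there is $O(1/b_n)$.
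\item We continue a Jost solution from $-\infty$ across the wall and expand it in the $F_n$. Evaluating the Wronskians at complex $x$ shows that the coefficients are $O(r^{|n|}b_n)$ with $r<1$ (Proposition \ref{prop:scatter}). Such contour shifts are classical in the theory of reflection above a barrier \cite{PK}.
\item The expansion therefore converges in $L^2$. The remaining eigenvalues of $L$ impose only finitely many linear conditions, and impose none if $\omega>1$ and $\beta$ is small.
\end{itemize}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The bulk operator $L=S+iR$}\label{sec:bulk}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We treat two regimes at once, each with its own index set $I$.
\begin{itemize}
\item[(F)] {\it Fixed forcing.} Here $I=\{n:|n|\ge n_0\}$ with $n_0$ as large as needed. Constants may depend on $a$.
\item[(W)] {\it Weak forcing.} Here $a$ is given by \eqref{eq:cos}, $\omega>1$, and $0<\beta\le\beta_0$ with $\beta_0$ as small as needed. We take $I=\Z$. Constants do not depend on $\beta$.
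\end{itemize}
In both regimes constants are independent of $n$.

\subsection{High sidebands}
Let $B(t)=\int_0^ta$ and $q=e^{2iB}$. The functions $s_n=e^{-iB}\delta_n$ form an orthonormal basis of $\cH$. They have real Fourier coefficients, and $Ss_n=n\omega s_n$. Since $B$ is odd and $q'$ is Lipschitz,
\begin{equation}\label{eq:Rmn}
 \la s_m,Rs_n\ra=q[m+n]=O(\la m+n\ra^{-2}).
\end{equation}

\begin{lemma}\label{lem:high}
Fix $0<r_0\le\omega/2$ and let $|n|$ be large. If $|\re z-n\omega|\le\omega/2$ and $|z-n\omega|\ge r_0$, then
\begin{equation}\label{eq:res}
 \|(L-z)^{-1}-(S-z)^{-1}\|\le C/|n| .
\end{equation}
The disc $|z-n\omega|<r_0$ contains exactly one eigenvalue $k_n$ of $L$. It is simple, and
\[
 k_n=n\omega+O(1/|n|),\qquad Le_n=k_ne_n,\qquad e_n=s_n+O(1/|n|),\qquad (e_n,e_m)=\delta_{nm}.
\]
For $z$ as above, $\|(L-z)^{-1}Re_n\|\le C/|n|$. All bounds are uniform for $a$ in a bounded set of Lipschitz functions.
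\end{lemma}

\begin{proof}
Put $\cR=(S-z)^{-1}$. We have $|m\omega-z|\ge c\la m-n\ra$, so by \eqref{eq:Rmn}
\[
 \|\cR R\cR\|_{HS}^2\le C\sum_{m,l}\la m-n\ra^{-2}\la m+l\ra^{-4}\la l-n\ra^{-2}\le Cn^{-2}.
\]
Indeed, one of the three brackets is at least $2|n|/3$, and the product of the other two factors is summable. Hence $(1+iR\cR)^{-1}=(1-iR\cR)(1+(R\cR)^2)^{-1}$ is uniformly bounded. Now \eqref{eq:res} follows from
\[
 (L-z)^{-1}=\cR-i\cR R\cR(1+iR\cR)^{-1}.
\]
Integrating the difference of the resolvents against $1$ and $z-n\omega$ over $|z-n\omega|=r_0$ gives the assertions on $k_n$ and $e_n$. We may normalize $(e_n,e_n)=1$ because $(s_n,s_n)=1$. Since $L$ is symmetric for the bilinear pairing, $(e_n,e_m)=0$ for $n\ne m$. Finally,
$\|\cR Rs_n\|^2\le C\sum_m\la m-n\ra^{-2}\la m+n\ra^{-4}\le Cn^{-2}$, which gives the last bound.
\end{proof}

In regime (F) we choose $n_0$ so that $\sum_{n\in I}\|e_n-s_n\|^2\le1/4$. Then $(e_n)_{n\in I}$ is a Riesz basis of its closed span.

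\subsection{Weak forcing}
For the forcing \eqref{eq:cos},
\begin{equation}\label{eq:Lmatrix}
 (Lf)[j]=j\omega f[j]+\omega b\big(f[j+1]+f[j-1]\big)+if[-j].
\end{equation}
Let $L_0$ be this operator at $b=0$, and let $\omega>1$. The eigenpairs of $L_0$ are $k_0^0=i$, $e_0^0=\delta_0$ and, for $n\ge1$,
\begin{equation}\label{eq:unpert}
 k_{\pm n}^0=\pm\sqrt{n^2\omega^2-1},\qquad e_{\pm n}^0=\frac{\delta_{\pm n}\pm i\tau_n\delta_{\mp n}}{\sqrt{1-\tau_n^2}},\qquad \tau_n=\frac1{n\omega+k_n^0}\in(0,1).
\end{equation}
The $e_n^0$ form a Riesz basis, and the numbers $\re k_n^0$ are uniformly separated. Define
\[
 d_n(j)=\big||j|-|n|\big| .
\]

\begin{lemma}\label{lem:weak}
In regime (W) the spectrum of $L$ consists of simple eigenvalues $k_n=k_n^0+O(\beta)$, $n\in\Z$. The eigenvectors $e_n=e_n^0+O(\beta)$ satisfy $(e_n,e_m)=\delta_{nm}$ and form a Riesz basis with uniform bounds.

Moreover, given $\gamma>0$ there is $\eta>0$ with the following property. Let $b\le\eta$ and $d_0\ge0$, and let $w$ be multiplication of $f[j]$ by $(\eta/b)^{\min(d_n(j),d_0)}$. Then
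\begin{equation}\label{eq:weighted}
 \|we_n\|\le C,\qquad \|w(L-k_n\mp il\gamma)^{-1}w^{-1}\|\le C/l\qquad(l\ge1).
\end{equation}
\end{lemma}

\begin{proof}
We have $\|(L_0-z)^{-1}\|\le C/\operatorname{dist}(z,\sigma(L_0))$. So a small bounded perturbation $V$ moves each eigenvalue and each Riesz projection by $O(\|V\|)$, uniformly in $n$, and creates no other spectrum. Taking $V=L-L_0$ gives $k_n$ and $e_n$. For large $|n|$ they agree with those of Lemma \ref{lem:high}, and so
\[
 e_n-e_n^0=(e^{-iB}-1)\delta_n+O\big(\min(\beta,\la n\ra^{-1})\big).
\]
Thus the operator $\delta_n\mapsto e_n-e_n^0$ has norm $O(\beta^{1/2})$, which proves the basis property.

The weight $w$ commutes with $L_0$ and fixes $e_n^0$. By \eqref{eq:Lmatrix}, $wLw^{-1}=L_0+V$ with $\|V\|\le2\omega\eta$. Also $\operatorname{dist}(k_n\pm il\gamma,\sigma(L_0))\ge cl$. For small $\eta$ this gives the second bound in \eqref{eq:weighted}. It also shows that $wP_nw^{-1}$ is bounded, where $P_n$ is the Riesz projection of $L$ at $k_n$. Since $e_n=(1+O(\beta))P_ne_n^0$, the first bound follows.
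\end{proof}

\subsection{The sidebands are evanescent}
The perturbation $iR$ has no sign, since $R$ has both eigenvalues $\pm1$ with infinite multiplicity. Nevertheless it moves all the high eigenvalues upward. The next two propositions are proved in Appendices \ref{app:cos} and \ref{app:corner}.

\begin{prop}\label{prop:gap}
Let $a$ be given by \eqref{eq:cos}. In both regimes, for all $n\in I$,
\[
 \im k_n\asymp\la n\ra^{1/2}b_n^2,\qquad |e_n[0]|\le Cb_n .
\]
\end{prop}

\begin{prop}\label{prop:gapcorner}
Let $a$ be as in Theorem \ref{thm:corner}. Then, as $n\to\pm\infty$,
\[
 \im k_n=-\frac{3a(0)a'(0+)}{T(n\omega)^4}\,(1+o(1)).
\]
\end{prop}

Proposition \ref{prop:gap} is analogous to the gap asymptotics for the Mathieu equation \cite{AS} and for Dirac operators with two-term potentials \cite{AD}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Jost solutions}\label{sec:jost}
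%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section and the next, $a$ is given by \eqref{eq:cos} and $\kappa$ is an analytic wall. The series in Definition \ref{def:analytic} extend $\kappa$ to the half-planes $\pm\re x>x_0$.

\begin{prop}\label{prop:jost}
Fix $x_1>x_0$ and $\theta>1$. In both regimes, for $n\in I$, there are solutions
\[
 F_n(x)=e^{ik_nx}h_n^+(x),\qquad G_n(x)=e^{-ik_nx}h_n^-(x)
\]
of \eqref{eq:side} and of the dual equation, respectively, that are holomorphic in $\re x>x_0$ and satisfy:
\begin{enumerate}
\item $\|h_n^\pm(x)-e_n\|\le C\la n\ra^{-1}e^{-\gamma\re x}$ for $\re x\ge x_1$;
\item $(G_n,F_m)=\delta_{nm}$;
\item $|h_n^\pm(x)[j]|\le C(\theta b)^d/d!$ for $\re x=x_1$, where $d=d_n(j)$.
\end{enumerate}
\end{prop}

\begin{proof}
{\it Part (1).} The equation for $h=h_n^\pm$ is $h'=\pm\big(i(L-k_n)-(\kappa-1)R\big)h$. We solve it by the Frobenius series $h=\sum_{l\ge0}h_le^{-l\gamma x}$, where
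\begin{equation}\label{eq:frob}
 h_0=e_n,\qquad h_l=-i(L-z_l)^{-1}\sum_{p=1}^l\kappa_p^+Rh_{l-p},\qquad z_l=k_n\pm il\gamma .
\end{equation}
By Lemmas \ref{lem:high} and \ref{lem:weak}, and since $\|(L-z)^{-1}\|\le(|\im z|-1)^{-1}$ for $|\im z|>1$,
\[
 \|(L-z_l)^{-1}\|\le C/l,\qquad \|(L-z_l)^{-1}Re_n\|\le C/\la n\ra .
\]
Take any $x_2>x_0$. Then $\sum_p|\kappa_p^+|e^{-p\gamma x_2}<\infty$, so the numbers $u_l=\la n\ra\|h_l\|e^{-l\gamma x_2}$, $l\ge1$, obey
\[
 u_l\le C+\frac Cl\max_{1\le p<l}u_p .
\]
They are therefore uniformly bounded. It follows that the series, its derivative and its image under $L$ converge for $\re x>x_0$. Choosing $x_2<x_1$ gives (1).

{\it Part (2).} The function $e^{i(k_m-k_n)x}(h_n^-(x),h_m^+(x))$ is constant, and its second factor is bounded on $\re x\ge x_1$. If $m\neq n$ then $\re k_m\ne\re k_n$, and letting $\im x$ tend to $+\infty$ or $-\infty$ shows that the constant is $0$. If $m=n$, let $\re x\to\infty$.

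{\it Part (3).} On the line $x=x_1+iy$ we have $\partial_yh=\mp(S-k_n+i\kappa R)h$, and both $h$ and $\kappa$ are bounded. Any bounded $C^1$ function $u$ on $\R$ satisfies $|\re\zeta|\sup|u|\le\sup|u'+\zeta u|$ for $\zeta\in\C$. We apply this to $h[j]$ with $\zeta=\pm(j\omega-k_n)$, noting that $|\re\zeta|\ge\omega d_n(j)-C$. Put
\[
 H_0=\tfrac12\sup_y|h[0]|,\qquad H_j=\sup_y\max\big(|h[j]|,|h[-j]|\big)\quad(j\ge1).
\]
By \eqref{eq:Lmatrix},
\[
 (d_n(j)-C)H_j\le\begin{cases}bH_1,&j=0,\\ b(2H_0+H_2),&j=1,\\ b(H_{j-1}+H_{j+1}),&j\ge2.\end{cases}
\]
If $d_n(j)\ge2$, the neighbor of $j$ that is closer to $|n|$ appears here with coefficient $b$. Hence $H^{(d)}=\sup\{H_j:d_n(j)\ge d\}$ satisfies $(d-C)H^{(d)}\le bH^{(d-1)}+2bH^{(d)}$ for $d\ge2$. So there is $d_0$, depending on $\theta$, such that
\begin{equation}\label{eq:agmon}
 H^{(d)}\le\frac{\theta b}{d}H^{(d-1)}\qquad(d>d_0).
\end{equation}
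It remains to show that $H^{(d)}\le Cb^d$ for $d\le d_0$. In regime (F) this follows from (1). In regime (W) the number $d_0$ is independent of $\beta$. The weight $w$ of Lemma \ref{lem:weak} commutes with $R$. So \eqref{eq:weighted} and \eqref{eq:frob} show, as in Part (1), that $\|wh_l\|e^{-l\gamma x_2}\le C$. Thus $\|wh\|\le C$ on the line, which is the required bound. Iterating \eqref{eq:agmon} gives (3).
\end{proof}

\begin{lemma}\label{lem:complete}
Let $\mathcal N$ be the space of solutions $f$ of \eqref{eq:side} on $[x_1,\infty)$ with $(G_n,f)=0$ for all $n\in I$. In regime (F), $\dim\mathcal N<\infty$. In regime (W), $\mathcal N=\{0\}$.
\end{lemma}

\begin{proof}
Evaluation at a point $X\ge x_1$ identifies $\mathcal N$ with the kernel of the map $v\mapsto\big((h_n^-(X),v)\big)_{n\in I}$ from $\cH$ to $\ell^2(I)$. By Proposition \ref{prop:jost}(1) and Lemma \ref{lem:high}, this map is a Hilbert--Schmidt perturbation of $v\mapsto((s_n,v))_{n\in I}$, so it is Fredholm. In regime (W) it differs by $O(e^{-\gamma X})$ from $v\mapsto((e_n,v))_{n\in\Z}$, which is invertible. It is then injective for large $X$.
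\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Scattering across the wall}\label{sec:scatter}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $\tilde F_m$ be the Jost solutions of the reflected wall $-\kappa(-x)$, which is analytic with the same parameters. By (R),
\[
 f_m(x)=\overline{\tilde F_m(-\bar x)},\qquad m\in I,
\]
is a holomorphic solution of \eqref{eq:side} in $\re x<-x_0$. We extend it to the strip $|\im x|<\rho$ by solving \eqref{eq:side} along horizontal lines. For fixed real $s$, the Dyson series for the propagator from $x-s$ to $x$ depends on $x$ only through the values $\kappa(x-s')$, $0\le s'\le s$. It is therefore holomorphic in $x$, and so is the extension.

The $f_m$ are linearly independent by Proposition \ref{prop:jost}(2). They are square integrable at $-\infty$, because $\im k_m>0$.

\begin{prop}\label{prop:scatter}
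Assume \eqref{eq:cond}. There is $r<1$ such that
\[
 |(G_n,f_m)|\le C_m\,r^{|n|}\,b_n\qquad(n\in I).
\]
This holds for every $m\in I$ in regime (F), and for $m=0$ in regime (W).
\end{prop}

\begin{proof}
By \eqref{eq:cond} we can choose $x_1>x_0$, $\theta>1$ and $0<\rho_1<\rho$ with
\[
 r\equiv2(\theta+\omega x_1)e^{-\omega\rho_1}<1 .
\]
Fix $|y|\le\rho_1$. For $j\ge0$ and $0\le s\le2x_1$, let $Y_j(s)$ be the larger of the two numbers $|f_m(-x_1+s+iy)[\pm j]|$, and put $Y_{-1}=Y_1$. Proposition \ref{prop:jost}(3), used with a slightly smaller $\theta$, gives $Y_j(0)\le C_m(\theta b)^j/j!$. The diagonal part of $iS$ only generates phases along a horizontal line. Hence
\[
 Y_j(s)\le Y_j(0)+\int_0^s\Big(C_\kappa Y_j+\omega b\,(Y_{j-1}+Y_{j+1})\Big)ds',
\]
where $C_\kappa$ bounds $|\kappa|$ on the rectangle $|\re x|\le x_1$, $|\im x|\le\rho_1$. Put $\sigma=(\theta+2\omega x_1)b$. The functions
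\[
 C_m\,e^{(C_\kappa+2\omega b\sigma)s}\,\frac{(\theta b+\omega bs)^j}{j!}
\]
satisfy the reverse inequality. The integral operator is a positive Volterra operator on bounded sequences, so by iteration these functions dominate $Y_j(s)$. Therefore
\begin{equation}\label{eq:across}
 |f_m(x_1+iy)[j]|\le C_m\,\sigma^{|j|}/|j|! .
\end{equation}

The pairing $(G_n(x),f_m(x))$ is holomorphic in the half-strip $\re x>x_0$, $|\im x|<\rho$. By (D) it is constant there. We evaluate it at $x=x_1-i\rho_1\sgn n$, where $|e^{-ik_nx}|\le Ce^{-\omega\rho_1|n|}$. By \eqref{eq:across} and Proposition \ref{prop:jost}(3),
\[
 |(G_n,f_m)|\le C_me^{-\omega\rho_1|n|}\sum_{j\ge0}\frac{\sigma^j}{j!}\,\frac{(\theta b)^{d_n(j)}}{d_n(j)!}.
\]
The terms with $j\le|n|$ add up to $(\sigma+\theta b)^{|n|}/|n|!$. The others add up to at most $e^{\sigma\theta b}\sigma^{|n|}/|n|!$. Since $\sigma+\theta b=2(\theta+\omega x_1)b$, the proposition follows.
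\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{thm:main}, the main theorem}\label{sec:mainproof}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

By Propositions \ref{prop:gap} and \ref{prop:jost}, the $F_n$ are uniformly bounded on $[x_1,\infty)$, and
\[
 \|F_n\|_{L^2(x_1,\infty)}\le C(\im k_n)^{-1/2}\le C/b_n .
\]
So for $m$ as in Proposition \ref{prop:scatter},
\begin{equation}\label{eq:sum}
 \sum_{n\in I}|(G_n,f_m)|\,\|F_n\|_{L^2(x_1,\infty)}\le C_m\sum_{n\in\Z}r^{|n|}<\infty .
\end{equation}
Let $f$ be a finite linear combination of these $f_m$. Then $f^\sharp=\sum_{n\in I}(G_n,f)F_n$ converges uniformly and in $L^2$ on $[x_1,\infty)$, and it solves \eqref{eq:side} there. By Proposition \ref{prop:jost}(2), $f-f^\sharp\in\mathcal N$.

\subsection{Arbitrary amplitude}
We work in regime (F). The linear map $f\mapsto f-f^\sharp$ sends the infinite-dimensional span of the $f_m$ into the finite-dimensional space $\mathcal N$. Its kernel is thus infinite-dimensional. Every $f$ in this kernel belongs to $L^2(\R;\cH)$. Lemma \ref{lem:reduce} now gives Part (1).

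\subsection{Weak forcing}
We work in regime (W) and take $f=f_0$. Since $\mathcal N=\{0\}$, we have $f=f^\sharp$ on $[x_1,\infty)$. By \eqref{eq:sum} the $L^2$ norm of $f$ on this half-line is bounded uniformly in $\beta$. The same is true on $(-\infty,x_1]$, because $k_0=i+O(\beta)$. Hence $\Phi_f\in\ker K$ and $\|\Phi_f\|_\cK\le C$.

Let $\beta\to0$. Each coefficient in \eqref{eq:frob} converges, with uniform bounds, and so does the propagator of \eqref{eq:side}. At $\beta=0$ the line $\C\delta_0$ is invariant under $S$ and $R$, and on it \eqref{eq:side} reads $f'=-\kappa f$. So $f(x)\to c_0\phi(x)\delta_0$ for each real $x$, with $c_0\ne0$. By the uniform bound, the convergence also holds weakly in $L^2(\R;\cH)$. Thus
\[
 \la\ps,\Phi_f\ra_\cK=\int_\R\phi(x)f(x)[0]\,dx\longrightarrow c_0 .
\]
Since $\Phi_f(t)=U(t,0)\Phi_f(0)$, \eqref{eq:short} shows that the left side equals $\la\ps,\Phi_f(0)\ra+O(\beta)$. So $v=\Phi_f(0)/\|\Phi_f(0)\|$ is a unit vector in $\ker(M-1)$ with $|\la\ps,v\ra|\ge c>0$, where $c$ is independent of $\beta$.

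The orbit $U(t,0)v$ is periodic, hence compact in $L^2$. Choose $X$ so that its norm on $|x|>X$ never exceeds $c/2$. As $|\la U(t,0)\ps,U(t,0)v\ra|\ge c$, the norm of $U(t,0)\ps$ on $|x|\le X$ is at least $c/2$ for all $t$. This proves Part (2). \qed

\subsection{Proof of Theorem \ref{thm:corner}}
Here the gaps shrink only like a power of $n$, and Sobolev regularity in $t$ can replace analyticity in $x$. We work in regime (F), where $\im k_n\asymp n^{-4}$ by Proposition \ref{prop:gapcorner}.

Let $\cX=\Dom S^2=e^{-iB}H^2(\T)$. Since $R(e^{-iB}u)=e^{-iB}qRu$ and $q\in W^{2,\infty}$, the operator $R$ is bounded on $\Dom S$ and on $\cX$. Hence $\cX=\Dom L^2$, and the propagators of \eqref{eq:side} are isomorphisms of $\cX$.

The space $\cH$ is the direct sum of the closed span of $(e_n)_{n\in I}$ and the space $\{v:(e_n,v)=0\text{ for all }n\in I\}$. The latter is finite-dimensional and invariant under the resolvent of $L$. Let $\cX_I$ be the intersection of the former with $\cX$. It is closed and of finite codimension in $\cX$. For $v\in\cX_I$ we have $\|v\|_\cX^2\asymp\sum n^4|(e_n,v)|^2$. Thus $e^{iLx}v$ is bounded in $\cX$ for $x\ge0$, and
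\begin{equation}\label{eq:cornerL2}
 \int_0^\infty\|e^{iLx}v\|_\cH^2\,dx\le C\sum_{n\in I}\frac{|(e_n,v)|^2}{\im k_n}\le C\|v\|_\cX^2 .
\end{equation}

To account for the tail of the wall, choose $\gamma_1\in(0,\gamma)$ that is not the imaginary part of an eigenvalue of $L$. Let $P$ be the finite rank spectral projection for $\im z>\gamma_1$. For some $c>0$ and all $x\ge0$, in the operator norm on $\cX$,
\[
 \|e^{iLx}P\|\le Ce^{-(\gamma_1+c)x},\qquad \|e^{-iLx}(1-P)\|\le Ce^{(\gamma_1-c)x}.
\]
Given $v\in\cX_I$, we seek a solution $f(x)=e^{iL(x-X)}v+u(x)$ on $[X,\infty)$, with
\[
 u(x)=\int_X^xe^{iL(x-y)}P(1-\kappa)Rf\,dy-\int_x^\infty e^{iL(x-y)}(1-P)(1-\kappa)Rf\,dy .
\]
For large $X$ this is a contraction in the norm $\sup_{x\ge X}e^{\gamma_1(x-X)}\|u(x)\|_\cX$. Its fixed point is linear in $v$ and has norm at most $Ce^{-\gamma X}\|v\|_\cX$. By \eqref{eq:cornerL2}, $f\in L^2([X,\infty);\cH)$. The map $v\mapsto f(X)$ is a small perturbation of the inclusion $\cX_I\subset\cX$, so its range has finite codimension.

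Therefore the data $f(0)\in\cX$ whose solutions are square integrable at $+\infty$ form a subspace of finite codimension. By (R) the same holds at $-\infty$. The intersection of the two subspaces is infinite-dimensional, and Lemma \ref{lem:reduce} completes the proof. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proofs of Theorems \ref{thm:law} and \ref{thm:step}, the decay laws}\label{sec:laws}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{The golden rule time scale}
We prove Theorem \ref{thm:law}. Write $K=K_0+\beta W$ with $W=\cos(\omega t)\sigma_3$, and regard $\ps$ as a $t$-independent element of $\cK$. For $p>0$ put
\[
 w=\sqrt{p^2+g^2},\qquad \varrho=\frac{w-p}{g},\qquad Z=\frac ip\,\frac{g+w}{g+\Gamma+w},
\]
and note that $(1-\varrho)/(1+\varrho)=p/(g+w)$.

\begin{prop}\label{prop:resolvent}
For every $p>0$, $\ \lim_{\beta\to0}\beta^2\la\ps,(K-i\beta^2p)^{-1}\ps\ra_\cK=Z$.
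\end{prop}

\begin{proof}
We construct an approximate solution of $(K-i\beta^2p)\Phi=\beta^2\ps$.

{\it Step 1: waves in the bulk.} Fix a side $\nu=\pm1$ and a momentum $\xi=\pm k$. Call the pair {\it outgoing} if $\nu\xi=k$ and {\it incoming} otherwise. Let $h=-\xi\sigma_3+\nu\sigma_1$, and let $\eta\in\C^2$ be a unit vector with $h\eta=\omega\eta$. Then $\la\eta,\sigma_3\eta\ra=-\xi/\omega$ and $\la\eta,\sigma_2\eta\ra=0$. The operator $\Lambda=-i\partial_t+h$ on $L^2(\T;\C^2)$ has discrete spectrum. Its kernel has the orthonormal basis
\begin{equation}\label{eq:basis}
 e^{-i\omega t}\eta,\qquad e^{i\omega t}\sigma_2\eta .
\end{equation}
We seek $\xi'\in\C$ and $y=y_0+\beta y_1+\beta^2y_2$, with $y_0\in\ker\Lambda$, such that
\begin{equation}\label{eq:bulkwave}
 (\Lambda+\beta W-\beta^2\xi'\sigma_3-i\beta^2p)\,y=O(\beta^3).
\end{equation}
The function $Wy_0$ has only even harmonics, so we can take $y_1=-\Lambda^{-1}Wy_0$. Then $y_2$ exists if and only if
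\begin{equation}\label{eq:solv}
 (-W\Lambda^{-1}W-\xi'\sigma_3-ip)\,y_0\perp\ker\Lambda .
\end{equation}
Consider the Hermitian matrix of $-W\Lambda^{-1}W$ in the basis \eqref{eq:basis}. The map $y(t)\mapsto\sigma_2y(-t)$ exchanges the basis vectors and anticommutes with $\Lambda$ and $W$. So the diagonal entries are $\Delta$ and $-\Delta$ for some $\Delta\in\R$. Using $h^{-1}=h/\omega^2$ and $\sigma_3h\sigma_3=h-2\nu\sigma_1$, we find the upper right entry:
\[
 -\tfrac14\la\eta,\sigma_3h^{-1}\sigma_3\sigma_2\eta\ra=\frac{i\nu}{2\omega^2}\la\eta,\sigma_3\eta\ra=-ig\sgn(\nu\xi).
\]
With $z=\Delta+\xi\xi'/\omega$, condition \eqref{eq:solv} says that the coordinates of $y_0$ lie in the kernel of
\[
 \begin{pmatrix}z-ip&-ig\sgn(\nu\xi)\\ ig\sgn(\nu\xi)&-z-ip\end{pmatrix}.
\]
This holds in the following cases:
\begin{equation}\label{eq:ratio}
 \text{outgoing: }\ z=iw,\ \ y_0\in\C\,(1,\varrho);\qquad\quad\text{incoming: }\ z=-iw,\ \ y_0\in\C\,(\varrho,1).
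\end{equation}
In both cases $\nu\im\xi'=\omega w/k>0$. So the wave $e^{i(\xi+\beta^2\xi')x}y(t)$ decays as $\nu x\to\infty$, on the scale $\beta^{-2}$.

{\it Step 2: the field near the wall.} We use standard facts about $D_0$, which follow from the Volterra equations for its Jost solutions. First, $D_0$ has no eigenvalues outside $[-1,1]$. Second, the limits $u^\pm=(D_0-\omega\mp i0)^{-1}\sigma_3\ps$ exist. Third, on each side $u^+$ is a multiple of the outgoing wave $e^{i\xi x}\eta$, and $u^-$ is a multiple of the incoming wave, up to exponentially decaying terms. Define
\[
 u=-\frac{Z}{2(1+\varrho)}\Big[e^{-i\omega t}(u^++\varrho u^-)+e^{i\omega t}\sigma_2(\varrho u^++u^-)\Big].
\]
Since $\sigma_2D_0=-D_0\sigma_2$ and $\sigma_2\sigma_3\ps=-\sigma_3\ps$, we have
\begin{equation}\label{eq:u}
 K_0u=-ZW\ps,\qquad
 \la\ps,Wu\ra_\cK=-\frac Z4\,\frac{1-\varrho}{1+\varrho}\,\la\sigma_3\ps,u^+-u^-\ra=-\frac{i\Gamma pZ}{g+w}.
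\end{equation}
Let $\chi_\nu$ be smooth, equal to $0$ for $\nu x\le0$ and to $1$ for $\nu x\ge1$. Then
\[
 u=u_{\rm loc}+\sum_{\nu,\xi}\chi_\nu e^{i\xi x}y_0,
\]
where $u_{\rm loc}\in\Dom K_0$ decays exponentially, and each of the four $y_0=y_0^{\nu,\xi}$ satisfies \eqref{eq:ratio}.

{\it Step 3: matching.} With the corresponding $\xi'$ and $y$ from Step 1, let
\[
 \Phi=Z\ps+\beta u_{\rm loc}+\beta\sum_{\nu,\xi}\chi_\nu e^{i(\xi+\beta^2\xi')x}y .
\]
The matrices $V_\nu=i\chi_\nu'\sigma_3+(\kappa-\nu)\chi_\nu\sigma_1$ decay exponentially. By \eqref{eq:bulkwave},
\[
 (K-i\beta^2p)\,\chi_\nu e^{i(\xi+\beta^2\xi')x}y=V_\nu e^{i\xi x}(y_0+\beta y_1)+O(\beta^2)\quad\text{in }\cK,
\]
because $\|\chi_\nu e^{i\beta^2\xi'x}\|_{L^2}=O(\beta^{-1})$. In $(K-i\beta^2p)\Phi$ the terms of order $\beta$ add up to $\beta(ZW\ps+K_0u)=0$. Hence $(K-i\beta^2p)\Phi=\beta^2\Psi+O(\beta^3)$, where
\begin{align*}
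 \Psi&=-ipZ\ps+Wu_{\rm loc}+\sum V_\nu e^{i\xi x}y_1\\
 &=-ipZ\ps+Wu+K_0\sum\chi_\nu e^{i\xi x}y_1 .
\end{align*}
The first line shows that $\Psi\in\cK$. The second line, an integration by parts and \eqref{eq:u} give
\[
 \la\ps,\Psi\ra_\cK=-ipZ\Big(1+\frac{\Gamma}{g+w}\Big)=1 .
\]
Since $\omega>1$, no nonzero multiple of $\omega$ is an eigenvalue of $D_0$, and so $\ker K_0=\C\ps$. Thus $\ps-\Psi$ lies in the closure of the range of $K_0$. Given $\eps>0$, choose $v\in\Dom K_0$, independent of $\beta$, with $\|K_0v+\Psi-\ps\|<\eps$. Then
\[
 \|(K-i\beta^2p)(\Phi+\beta^2v)-\beta^2\ps\|\le\beta^2\big(\eps+O(\beta)\big).
\]
As $K$ is self-adjoint, $\Phi+\beta^2v$ is within $(\eps+O(\beta))/p$ of $\beta^2(K-i\beta^2p)^{-1}\ps$. Finally $\la\ps,\Phi+\beta^2v\ra_\cK=Z+O(\beta)$. Let $\beta\to0$ and then $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:law}]
Let $m_\beta$ be the spectral measure of $\beta^{-2}K$ in the state $\ps$, and let
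\[
 dm=\frac{2g}{2g+\Gamma}\,\delta(E)\,dE+\frac\Gamma\pi\,\frac{\sqrt{E^2-g^2}}{|E|(E^2+\Gamma^2+2g\Gamma)}\,1_{|E|>g}\,dE .
\]
Substitute $E^2=g^2+\lambda^2$ and put $c=g+\Gamma$. The identity
\[
 \int_0^\infty\frac{\lambda^2\,d\lambda}{(\lambda^2+g^2)(\lambda^2+c^2)(\lambda^2+w^2)}=\frac{\pi}{2(g+c)(g+w)(c+w)}
\]
gives $\int(E-ip)^{-1}dm=Z$. Letting $p\to\infty$ shows that $m$ has mass one. By Proposition \ref{prop:resolvent}, every vague limit point of $m_\beta$ has the same Stieltjes transform as $m$. Hence $m_\beta\to m$ weakly, and the Fourier transforms converge locally uniformly. The Fourier transform of $m$ is the right side of \eqref{eq:law}.

It remains to compare with $A_\beta$. Write $U(t'+t,t')=U(t'+t,t)U(t,0)U(0,t')$ for $0\le t'\le T$. Then \eqref{eq:howland} and \eqref{eq:short} give $|\la\ps,e^{-itK}\ps\ra_\cK-A_\beta(t)|\le2\beta T$ for all $t$.
\end{proof}

\begin{remark}\label{rem:Gamma}
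The vector $\sigma_3\ps$ lies in the eigenspace $\sigma_2=-1$, on which $D_0^2$ acts as $H=-\partial_x^2+\kappa^2+\kappa'$. Hence $\Gamma=\frac\omega2\im\la\phi,(H-\omega^2-i0)^{-1}\phi\ra$. For $\kappa=\tanh x$ we have $H=-\partial_x^2+1$ and $\phi=2^{-1/2}\sech x$. For $\kappa=\sgn x$ we have $\phi=e^{-|x|}$ and
\[
 (H-\omega^2-i0)^{-1}\phi=\omega^{-2}\Big(\frac{2e^{ik|x|}}{1-ik}-e^{-|x|}\Big).
\]
These formulas give \eqref{eq:examples}.
\end{remark}

\subsection{The step wall at long times}
We prove Theorem \ref{thm:step}, working in regime (W). Let $f(x)=e^{iLx}\delta_0$ for $x\ge0$ and $f(x)=\overline{f(-x)}$ for $x<0$. By (R), $f$ solves \eqref{eq:side} on $\R$. Since $\delta_0=\sum e_n[0]e_n$, Lemma \ref{lem:weak} and Proposition \ref{prop:gap} give
\[
 \|f(x)\|^2\le C\sum_{n\in\Z}b_n^2\,e^{-2|x|\im k_n}\le C .
\]
Let $\Phi=e^{-\eps|x|}\Phi_f$, so that $K\Phi=-i\eps\sgn(x)\sigma_3\Phi$. With $N=\lceil\log\eps/\log\beta\rceil$,
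\begin{equation}\label{eq:normPhi}
 \|\Phi\|_\cK^2\le C\sum_n\frac{b_n^2}{\im k_n+\eps}\le C\sum_{|n|\le N}\la n\ra^{-1/2}+\frac C\eps\sum_{|n|>N}\beta^{2|n|}\le CN^{1/2}.
\end{equation}
By \eqref{eq:duhamel}, the vector $v=\Phi(0)$ satisfies
\begin{equation}\label{eq:v}
 \|v\|\le(1+T\eps)\|\Phi\|_\cK,\qquad \|(M-1)v\|\le T\eps\|\Phi\|_\cK .
\end{equation}

Next we bound $\la\ps,v\ra$ from below. As $\beta\to0$, $f(x)\to e^{-|x|}\delta_0$. By dominated convergence, the mean of $\la\ps,\Phi(t)\ra$ over $\T$ tends to $1$ as $(\beta,\eps)\to0$. Moreover
\[
 \frac{d}{dt}\la\ps,\Phi(t)\ra=i\la\ps,(K\Phi)(t)\ra-ia(t)\la\ps,\sigma_3\Phi(t)\ra .
\]
So the variation of this function over a period is at most $T(\eps+\beta)\int\phi(x)\|f(x)\|\,dx\le C(\eps+\beta)$. Hence $|\la\ps,v\ra|\ge1/2$ for small $\beta$ and $\eps$.

The formula for the Poisson kernel gives
\[
 \tanh(\eps/2)\sum_{n\in\Z}e^{-\eps|n|}M^n=\mathcal B^{-1},\qquad \mathcal B=1+\frac{(M-1)^*(M-1)}{4\sinh^2(\eps/2)} .
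\]
By the Cauchy--Schwarz inequality, \eqref{eq:normPhi} and \eqref{eq:v},
\[
 \tfrac14\le\la\ps,\mathcal B^{-1}\ps\ra\,\la v,\mathcal Bv\ra\le CN^{1/2}\la\ps,\mathcal B^{-1}\ps\ra .
\]
This is \eqref{eq:abel}. If $|A_\beta(t)|$ were $o((\log t)^{-1/2})$, then, since $|A_\beta(-nT)|=|A_\beta(nT)|$, the left side of \eqref{eq:abel} would be $o(|\log\eps|^{-1/2})$ as $\eps\to0$. This contradiction proves the last assertion. \qed

\appendix
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Proposition \ref{prop:gap}}\label{app:cos}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

By \eqref{eq:Lmatrix}, the sequence $(-1)^j\overline{e_n[-j]}$ is an eigenvector of $L$ with eigenvalue $-\bar k_n$. Hence $k_{-n}=-\bar k_n$ and $|e_{-n}[0]|=|e_n[0]|$. The case $n=0$ is contained in Lemma \ref{lem:weak}. So let $n\ge1$, and write $e=e_n$, $\lambda=k_n/\omega$ and $\mu=1/\omega$. The eigenvalue equation is
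\begin{equation}\label{eq:rec}
 (\lambda-j)e[j]=b\big(e[j+1]+e[j-1]\big)+i\mu e[-j].
\end{equation}
For $0\le j\le n$ define $P_j$ and $Q_j$ by $e[j]=b_{n-j}P_j$ and $e[-j]=ib_{n-j}Q_j$. For $1\le j\le n-1$, equation \eqref{eq:rec} at $\pm j$ becomes
\begin{subequations}\label{eq:PQ}
\begin{align}
 (\lambda-j)P_j&=(n-j)P_{j+1}+\frac{b^2}{n-j+1}P_{j-1}-\mu Q_j,\label{eq:P}\\
 (\lambda+j)Q_j&=(n-j)Q_{j+1}+\frac{b^2}{n-j+1}Q_{j-1}+\mu P_j,\label{eq:Q}
\end{align}
while at $j=0$ we have
\begin{equation}\label{eq:P0}
 (\lambda-i\mu)P_0=n(P_1+iQ_1),\qquad Q_0=-iP_0 .
\end{equation}
\end{subequations}
Multiply \eqref{eq:rec} by $\sgn(j)\overline{e[j]}$, sum over $j\neq0$ and take imaginary parts. The contribution of $i\mu e[-j]$ is real. So is that of the terms containing $b$, except for the two that involve $e[0]$. With $\Sigma=\sum_{j\ne0}\sgn(j)|e[j]|^2$ we get
\[
 \Sigma\,\im\lambda=b\im\big((\overline{e[1]}-\overline{e[-1]})\,e[0]\big).
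\]
By \eqref{eq:P0} this is the flux identity
\begin{equation}\label{eq:flux}
 \Sigma\,\im\lambda=\frac{n^2b_n^2}{|\lambda-i\mu|^2}\Big[(\mu-\im\lambda)\big(|P_1|^2-|Q_1|^2\big)+2\re\lambda\,\re(\bar P_1Q_1)\Big].
\end{equation}

\subsection{Large $n$}
By Lemma \ref{lem:high}, $\lambda=n+O(1/n)$ and $e[j]=J_{n-j}(2b)+O(1/n)$, where $J_l$ is the Bessel function and the error is measured in $\ell^2$. In particular $\Sigma\to1$. It therefore suffices to show that
\begin{equation}\label{eq:goal}
 |P_1|+|Q_1|\le C,\qquad \re(\bar P_1Q_1)\asymp n^{-1/2}.
\end{equation}
Indeed, \eqref{eq:flux} then gives the size of $\im k_n$, and \eqref{eq:P0} bounds $e[0]=b_nP_0$.

Fix an integer $d\ge0$ with $b^2/(d+1)\le1/100$. In regime (W) take $d=0$, so that all estimates below are uniform in $\beta$. Put $N=n-d$. The power series of $J_d$ gives $|J_d(2b)/b_d-1|\le e^{1/100}-1$. Thus
\[
 |P_N-1|\le\tfrac1{50}+O(1/n),\qquad Q_N=O(1/n).
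\]
Let $\mathsf P$ and $\mathsf Q$ be the maxima of $|P_j|$ and $|Q_j|$ over $1\le j\le N$. By \eqref{eq:P0}, $|P_0|=|Q_0|\le2(\mathsf P+\mathsf Q)$. Rewrite \eqref{eq:Q} as
\[
 (n+j)Q_j=(n-j)Q_{j+1}+\mu P_j+E_j,\qquad |E_j|\le C(\mathsf Q+\mathsf P/n).
\]
Solving this recursion gives
\begin{equation}\label{eq:Qsol}
 Q_j=\pi_{jN}Q_N+\sum_{l=j}^{N-1}\pi_{jl}\,\frac{\mu P_l+E_l}{n+l},\qquad
 \pi_{jl}=\prod_{m=j}^{l-1}\frac{n-m}{n+m}\le e^{-(l-j)^2/n}.
\end{equation}
Hence $\mathsf Q\le C/n+Cn^{-1/2}(\mathsf P+\mathsf Q)$, and so $\mathsf Q\le Cn^{-1/2}(1+\mathsf P)$ for large $n$. Next, \eqref{eq:P} gives
\[
 |P_j-P_{j+1}|\le\frac{2b^2(\mathsf P+\mathsf Q)}{(n-j)(n-j+1)}+\frac{C(\mathsf Q+\mathsf P/n)}{n-j}.
\]
Summing over $1\le j<N$ we obtain
\[
 \max_{1\le j\le N}|P_j-P_N|\le\tfrac1{50}\mathsf P+Cn^{-1/2}(\log n)(1+\mathsf P).
\]
For large $n$ it follows that $|P_j-1|\le1/10$ for $1\le j\le N$, and that $\mathsf Q$ and the $E_l$ are $O(n^{-1/2})$. In particular $\re(\bar P_1P_l)\asymp1$. By \eqref{eq:Qsol},
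\[
 \re(\bar P_1Q_1)=\mu\sum_{l=1}^{N-1}\frac{\pi_{1l}}{n+l}\re(\bar P_1P_l)+O(1/n).
\]
All terms of the sum are positive, and $\pi_{1l}\ge c$ for $l\le\sqrt n$. So the right side is $\asymp n^{-1/2}$. This proves \eqref{eq:goal} and completes the proof in regime (F).

\subsection{The remaining $n$ in regime (W)}
Only finitely many $n\ge1$ remain, so we fix $n$ and let $b\to0$. By Lemma \ref{lem:weak} and \eqref{eq:unpert}, $\Sigma\to1$ and $\lambda\to\lambda_0=\sqrt{n^2-\mu^2}$. Since $\mu<1$, we have $\lambda_0>n-1$. Also, $(P_n,Q_n)$ converges to a point of the cone $\mathcal C=\{(P,Q):0<Q<P\}$.

Given $(P_n,Q_n)$, the equations \eqref{eq:PQ} form a square linear system for the other unknowns. At $b=0$ and $\lambda=\lambda_0$ this system is block triangular and invertible. Its solution is given by
\[
 P_j=\frac{(\lambda_0+j)P_{j+1}-\mu Q_{j+1}}{n+j},\qquad Q_j=\frac{\mu P_{j+1}+(\lambda_0-j)Q_{j+1}}{n+j}\qquad(1\le j<n).
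\]
This recursion preserves $\mathcal C$, because $\lambda_0>j$ and $\lambda_0+j-\mu>\lambda_0-j+\mu$. Hence $(P_1,Q_1)$ converges to a point of $\mathcal C$. So $P_0$ stays bounded, and the bracket in \eqref{eq:flux} has a positive limit. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Proposition \ref{prop:gapcorner}}\label{app:corner}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Write $k_n=\xi+i\eta$, where $\xi=n\omega+O(1/|n|)$ and $\eta=O(1/|n|)$. Put $E(t)=\xi-a(t)$ and $y(t)=(e_n(t),ie_n(-t))^\top$. The eigenvalue equation becomes
\[
 y'=-i(\sigma_1-E\sigma_3)y-\eta\sigma_3y .
\]
Rescale $y$ so that $|y(0)|=1$. Then $|y(t)|^2=1+O(\eta)$ on $[0,T/2]$. At both endpoints of this interval, $y$ is a multiple of $(1,i)^\top$.

We construct an adiabatic invariant. For $N(t)=n_1\sigma_1+n_2\sigma_2+n_3\sigma_3$ with real coefficients,
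\[
 \frac{d}{dt}\la y,Ny\ra=-2\eta n_3|y|^2+\Big\la y,\big[(n_1'-2En_2)\sigma_1+(n_2'+2En_1+2n_3)\sigma_2+(n_3'-2n_2)\sigma_3\big]y\Big\ra .
\]
On $[0,T/2]$ let $m=E'/(2E^3)$ and choose
\[
 n_3=1-\frac1{2E^2},\qquad n_1=-\frac{n_3}{E}-\frac{m'}{2E},\qquad n_2=\frac{n_1'}{2E}.
\]
Then $n_2-m$ and its derivative are $O(|\xi|^{-5})$. The three coefficients in the square bracket equal $0$, $n_2'-m'$ and $2(m-n_2)$. At the endpoints $\la y,Ny\ra=n_2|y|^2$. Integration over $[0,T/2]$ therefore gives
\[
 m(T/2)-m(0)=-\eta T(1+o(1))+O(|\xi|^{-5}).
\]
Now
\[
 m=-\frac{a'}{2\xi^3}-\frac{3aa'}{2\xi^4}+O(|\xi|^{-5}).
\]
Since $a(T/2-t)=-a(t)$, the derivative $a'$ takes equal values at the two endpoints, and $a$ takes opposite values. So $m(T/2)-m(0)=3a(0)a'(0+)\xi^{-4}+O(|\xi|^{-5})$, and the proposition follows. \qed

\end{document}
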